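\documentclass[10pt]{amsart}

\usepackage{amssymb}

\newcommand{\Fraisse}{Fra\"iss\'e}
\newcommand{\res}{\upharpoonright}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\tp}{top}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem*{claim}{Claim}

\numberwithin{equation}{section}

\begin{document}

\title{A short route to the generic combinatorial simplex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{03C30, 05E45, 57N60, 57Q05}
\keywords{Projective \Fraisse{} limit, selection map, domination closure, derived subdivision, cellular map, near-homeomorphism}

\begin{abstract}
Panagiotopoulos and Solecki defined the generic combinatorial simplex by means of selection maps between barycentric subdivisions. We give short proofs of their two theorems about these maps. The first says that the selections over a finite complex form a projective \Fraisse{} category whose limit has the geometric realization of the complex as its canonical quotient. The second places the domination closure of the selections over a simplex between the hereditarily cellular maps and the restricted near-homeomorphisms, and identifies these two classes under the PL-Poincar\'e conjecture.

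In place of the theory of stellar moves we use one construction, which rounds each vertex of a subdivision to the first vertex of its carrier. We also close a gap, pointed out by Solecki, in the original proof of amalgamation.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The projective \Fraisse{} theory of Irwin and Solecki \cite{IS} presents a compact space as a quotient of a generic inverse limit of finite structures. Its best known examples, such as the pseudo-arc \cite{IS}, the Lelek fan \cite{BK} and the Menger curve \cite{PS2}, are one-dimensional. In \cite{PS}, Panagiotopoulos and Solecki proposed a presentation of this kind for every finite polyhedron, based on a category of \emph{selection maps}. For the simplex, they also estimated how far this category can be enlarged while the selections remain dominating.

The long part of \cite{PS} is the proof that selections dominate the hereditarily cellular maps. It requires a strengthening of the Alexander--Newman starring theorem, a calculus of stellar moves on systems of complexes, and theorems of Whitehead, Cohen and Akin on collapsibility and cellularity. The quotient of the \Fraisse{} limit is identified only after all this. Moreover, Solecki \cite{So} later observed that the proof of amalgamation in \cite{PS} has a gap. He proved amalgamation, and identified the quotient, for a broader category of weld-division maps, by a long combinatorial argument. We know of no earlier repair for the selections themselves.

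The aim of this paper is to prove the theorems of \cite{PS} on selections, as stated there, by short and direct arguments. Three observations make this possible.

First, any two generators of the category of selections can be amalgamated by two generators. Amalgamation in general then follows by filling in a grid.

Second, the quotient can be identified using only the fact that selections are near-homeomorphisms. Cellular maps and domination play no part in this.

Third, and most importantly, domination does not require breaking a PL homeomorphism into moves. A cellular map $f$ comes with a PL homeomorphism $h$ that matches dual cells. We make $h^{-1}$ linear on an iterated derived subdivision, and round the image of each vertex to the first vertex of its carrier. The resulting simplicial map, followed by the barycentric subdivision of $f$, is equal to a composition of elementary selections; see \eqref{E:key}.

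\subsection{An outline of results}

Let $\beta$ denote barycentric subdivision. An {\bf elementary selection} is a map $s\colon\beta B\to B$ with $s(\sigma)\in\sigma$ for every face $\sigma$ of $B$; such a map is simplicial. For a non-empty finite complex $A$, the category $\mathcal S(A)$ of {\bf selections} has the objects $\beta^kA$, $k\geq 0$. Its morphisms are generated from identities and elementary selections by composition and the operation $f\mapsto\beta f$. The first result is \cite[Theorem~1.1]{PS}; its terms are recalled in Section~\ref{S:background}.

\begin{theorem}\label{T:one}
Let $A$ be a non-empty finite simplicial complex.
\begin{enumerate}
\item[(i)] The category $\mathcal S(A)$ is projective \Fraisse{}.
\item[(ii)] The edge relation $R$ of its limit $\mathbb A$ is an equivalence relation, and $\mathbb A/R$ is homeomorphic to the geometric realization of $A$.
\end{enumerate}
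\end{theorem}

Let $\Delta$ be the $n$-simplex. The limit of $\mathcal S(\Delta)$ is the {\bf generic combinatorial simplex}. Inside the category $\mathcal R(\Delta)$ of all face-preserving simplicial maps between the complexes $\beta^k\Delta$ lie the domination closure $[\mathcal S(\Delta)]$, the class $\mathcal C(\Delta)$ of hereditarily cellular maps, and the class $\mathcal H(\Delta)$ of restricted near-homeomorphisms. The second result is \cite[Theorem~1.4]{PS}.

\begin{theorem}\label{T:two}
For the $n$-simplex $\Delta$,
\[
\mathcal S(\Delta)\subseteq\mathcal C(\Delta)\subseteq[\mathcal S(\Delta)]\subseteq\mathcal H(\Delta).
\]
The equality $\mathcal C(\Delta)=\mathcal H(\Delta)$ holds for $n<4$, and it holds for all $n$ if the PL-Poincar\'e conjecture is true in dimension $4$.
\end{theorem}

The proofs also give the refinements stated in \cite{PS}. The homeomorphism in Theorem~\ref{T:one} respects subcomplexes, compositions of elementary selections already dominate $\mathcal C(\Delta)$, and Theorem~\ref{T:two} holds with arbitrary stellar $n$-simplexes as objects. A counterexample to the four-dimensional conjecture has recently been announced; see the account in \cite{Ve}. Nothing here depends on that announcement, and Theorem~\ref{T:compare} includes an unconditional form of the last assertion.

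\subsection{Organization of the paper}

Section~\ref{S:background} recalls the notions from \Fraisse{} theory. Theorem~\ref{T:one} is proved in Section~\ref{S:selections}. Section~\ref{S:models} contains the rounding construction, which works for arbitrary finite complexes. Theorem~\ref{T:two} is deduced in Section~\ref{S:closure}. No result of \cite{PS} or \cite{So} is assumed. The few steps that we share with \cite{PS} are proved again and credited where they occur. The classical theorems on PL manifolds that we quote are listed in Section~\ref{Su:lit}; all of them are used in \cite{PS} as well.

\subsection{Conventions on complexes and maps}

A {\bf complex} $B$ is a finite family of non-empty finite sets, its faces, closed under non-empty subsets. Its vertex set is $V(B)$. The {\bf geometric realization} $|B|$ consists of those $x\in\mathbb R^{V(B)}$ whose coordinates are non-negative and sum to $1$, and whose support $\supp(x)$ is a face. Vertices are identified with basis vectors. The {\bf open star} of a vertex $v$ is $\st(v)=\{x\in|B|\colon x_v>0\}$. Note that $\st(v)$ meets $\st(w)$ exactly when $\{v,w\}\in B$.

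A map $|B|\to|C|$ is {\bf linear} if it is the restriction of a linear map, or equivalently, if it is affine on each simplex. A simplicial map $f$ induces a linear map $|f|$. Limits of maps are always uniform; for linear maps it is enough to check convergence on vertices.

The vertices of $\beta B$ are the faces of $B$, and its faces are the non-empty chains under inclusion. For simplicial $f$, put $(\beta f)(\tau)=f(\tau)$. This makes $\beta$ a functor.

Fix a non-empty complex $A$; in Section~\ref{S:closure} it will be $\Delta$. The complexes $B,C,\dots$ below come with a {\bf face structure}, that is, a cover $(B_X)_{X\in A}$ by subcomplexes. For $A$ itself, $A_X$ is the full simplex on $X$, and we set $(\beta B)_X=\beta(B_X)$. A map $|B|\to|C|$ is {\bf face-preserving} if it takes each $|B_X|$ onto $|C_X|$. By compactness, this property passes to limits of continuous maps. A simplicial map $f$ is face-preserving if $|f|$ is. It is a {\bf restricted near-homeomorphism} if $|f|$ is a limit of face-preserving homeomorphisms.

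A {\bf subdivision map} is a linear face-preserving homeomorphism. For example, choose a point $\hat\tau$ in the relative interior of each simplex $\tau$ of $B$. The linear map $|\beta B|\to|B|$ with $\tau\mapsto\hat\tau$ is a subdivision map, called a {\bf derived map}. It is {\bf barycentric} if each $\hat\tau$ is the barycenter. A composition $|\beta^kB|\to|B|$ of $k\geq1$ derived maps is an {\bf iterated derived map}.

\section{Background on \Fraisse{} categories and domination}\label{S:background}

\subsection{Generic sequences and limits}

A countable category $\mathcal F$ of simplicial surjections is {\bf projective \Fraisse{}} if it has the following two properties.
\begin{enumerate}
\item[(i)] ({\bf joint projection}) Any two objects receive morphisms from a common object.
\item[(ii)] ({\bf amalgamation}) If $f,g\in\mathcal F$ have the same codomain, then $f\circ g'=g\circ f'$ for some $f',g'\in\mathcal F$.
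\end{enumerate}
Such a category has a {\bf generic sequence} $A_0\leftarrow A_1\leftarrow\cdots$, unique up to isomorphism \cite{IS,Ku}. Generic means that every object receives a morphism from some $A_i$, and that for every morphism $e\colon B\to A_i$ there are $j>i$ and a morphism $e'\colon A_j\to B$ such that $e\circ e'$ is the bonding map.

The {\bf limit} $\mathbb A$ is the compact space $\varprojlim V(A_i)$, with projections $\pi_i$, together with its {\bf edge relation}: $xRy$ if $\{\pi_i(x),\pi_i(y)\}\in A_i$ for all $i$. A map $\mathbb A\to V(B)$ is {\bf approximable} if it equals $f\circ\pi_i$ for some $i$ and some $f\in\mathcal F$; here $i$ can be taken as large as we like. By genericity, for every morphism $e\colon B\to A_i$ there is an approximable $p$ with $e\circ p=\pi_i$.

\subsection{Domination closure}

Let $\mathcal F\subseteq\mathcal G\subseteq\mathcal E$ be categories with the same objects. We say that $\mathcal F$ {\bf dominates} $\mathcal G$ if for each $g\in\mathcal G$ there is $g'\in\mathcal G$ with $g\circ g'\in\mathcal F$. The {\bf domination closure} $[\mathcal F]$, introduced in \cite{PS}, is the largest subcategory of $\mathcal E$ dominated by $\mathcal F$.

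As shown there, it exists because $\mathcal F$ dominates the category generated by all dominated subcategories. Indeed, consider $g_0\circ\cdots\circ g_m$, where each $g_i$ lies in a dominated $\mathcal G_i$. Choose $g'\in\mathcal G_m$ with $g_m\circ g'\in\mathcal F$. If $m>0$, then $g_{m-1}\circ g_m\circ g'\in\mathcal G_{m-1}$, and we finish by induction on $m$.

\section{The category of selections and its limit}\label{S:selections}

In this section we prove Theorem~\ref{T:one}.

\subsection{Amalgamation}

The following observation is taken from the proof of \cite[Theorem~3.2]{PS}.

\begin{lemma}\label{L:lift}
For every simplicial $f\colon B\to C$ and every elementary selection $s\colon\beta C\to C$, there is an elementary selection $s'\colon\beta B\to B$ with $f\circ s'=s\circ\beta f$.
\end{lemma}

\begin{proof}
For $\tau\in B$ we have $s(f(\tau))\in f(\tau)$. Let $s'(\tau)$ be a vertex of $\tau$ that $f$ sends to $s(f(\tau))$.
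\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:one}(i)]
Countability is clear. Joint projection holds because there is a selection $\beta^lA\to\beta^kA$ whenever $l\geq k$.

Call a selection {\bf basic} if it equals $\beta^is$ for some $i\geq0$ and some elementary selection $s\in\mathcal S(A)$. Since $\beta$ is a functor, every selection is an identity or a composition of basic ones.

\begin{claim}
If $p,q$ are basic and have the same codomain, then $p\circ q'=q\circ p'$ for some basic $p',q'$.
\end{claim}

\noindent{\em Proof of Claim.}
Write $p=\beta^is$ and $q=\beta^jt$ with $s,t$ elementary. By symmetry, assume $i\leq j$. Then $f=\beta^{j-i}t$ has the same codomain as $s$, so Lemma~\ref{L:lift} gives an elementary $s'$ with $s\circ\beta f=f\circ s'$. Applying $\beta^i$, we get
\[
p\circ\beta^{j+1}t=q\circ\beta^is',
\]
which proves the claim.

\smallskip
Now take compositions $p_1\circ\cdots\circ p_a$ and $q_1\circ\cdots\circ q_b$ of basic maps with a common codomain. Place them along two sides of an $a\times b$ grid, with that codomain at the corner. Starting from the corner, complete the unit squares one at a time. Every new edge is basic, so the claim applies to each of the $ab$ squares. The two remaining sides of the grid amalgamate the given maps.
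\end{proof}

The gap in \cite{PS} arises in amalgamating a map $\beta h$ with an arbitrary selection, which need not be of the form $\beta f$. With two basic maps, the smaller number of $\beta$'s can always be removed from both.

\subsection{The quotient of the limit}

Let $(A_i)$ be a generic sequence for $\mathcal S(A)$, with limit $\mathbb A$. For a subcomplex $E$ of $A$, put $B_E=\bigcup_{X\in E}B_X$. Let $\mathbb A_E$ consist of those $x\in\mathbb A$ for which every $\pi_i(x)$ is a vertex of $(A_i)_E$. Since $\mathbb A=\mathbb A_A$ is compact, the next theorem implies Theorem~\ref{T:one}(ii).

\begin{theorem}\label{T:quotient}
There is a continuous map $\varphi\colon\mathbb A\to|A|$ such that $\varphi(x)=\varphi(y)$ if and only if $xRy$, and $\varphi(\mathbb A_E)=|E|$ for every subcomplex $E$ of $A$.
\end{theorem}

We need two lemmas. The first follows \cite[Section~6.5]{PS}.

\begin{lemma}\label{L:near}
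If $s$ is an elementary selection, then $|s|$ is a limit of derived maps. Restricted near-homeomorphisms are closed under composition and under $\beta$. Consequently, every selection is a restricted near-homeomorphism.
\end{lemma}

\begin{proof}
For the first assertion, let each $\hat\tau$ tend to $s(\tau)$. Closure under composition follows from uniform continuity. Given a simplicial $f\colon B\to C$, choose each interior point $\hat\tau$ so that $|f|(\hat\tau)$ is the barycenter of $f(\tau)$. Let $d\colon|\beta B|\to|B|$ be the resulting derived map, and let $b\colon|\beta C|\to|C|$ be barycentric. The linear maps $|f|\circ d$ and $b\circ|\beta f|$ agree on vertices. Hence $|\beta f|=b^{-1}\circ|f|\circ d$, which gives closure under $\beta$.
\end{proof}

For the rest of this section, we identify $|\beta^kC|$ with $|C|$ by barycentric maps.

\begin{lemma}\label{L:stars}
For every selection $f\colon C\to B$ there are a face-preserving homeomorphism $h\colon|C|\to|B|$ and selections $s_k\colon\beta^kC\to C$, $k\geq2$, such that
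\[
h\big(\overline{\st(w)}\big)\subseteq\st\big(f(s_k(w))\big)\quad\text{for all }w\in V(\beta^kC).
\]
\end{lemma}

\begin{proof}
A vertex $w$ of $\beta^2C$ is a chain of faces of $C$. Fix an elementary selection $s\colon\beta C\to C$ and put $s_2(w)=s(\min w)$. Then $s_2$ is a composition of two elementary selections, and $a=s_2(w)$ belongs to every member of $w$. If $\{w,w'\}\in\beta^2C$, then the chains $w$ and $w'$ share a member, so $w'$ has positive $a$-coordinate. Therefore $\overline{\st(w)}\subseteq\st(a)$, and $|f|$ maps the compact set $\overline{\st(w)}$ into the open set $\st(f(a))$. Any $h$ close enough to $|f|$ does the same for all $w$, and Lemma~\ref{L:near} supplies such a face-preserving homeomorphism.

Every elementary selection $t$ satisfies $\st(\sigma)\subseteq\st(t(\sigma))$. So we may take $s_{k+1}$ to be $s_k\circ t$ for any elementary $t\colon\beta^{k+1}C\to\beta^kC$.
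\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:quotient}]
We construct objects $B_j$, approximable maps $p_j\colon\mathbb A\to V(B_j)$, and face-preserving homeomorphisms $t_j\colon|B_j|\to|A|$. Writing $U_j(x)=t_j(\st(p_j(x)))$, we require that
\begin{enumerate}
\item[(a)] $\overline{U_{j+1}(x)}\subseteq U_j(x)$ for all $x\in\mathbb A$;
\item[(b)] $t_j(\st(v))$ has diameter less than $1/j$, for $j\geq1$ and $v\in V(B_j)$;
\item[(c)] $\pi_j=e\circ p_j$ for some selection $e$.
\end{enumerate}
Start with $B_0=A_0$, $p_0=\pi_0$, and the barycentric identification $t_0$. At stage $j$, write $p_j=f\circ\pi_i$ with $i>j$ and $f\colon A_i\to B_j$ a selection. Take $h$ and $(s_k)$ from Lemma~\ref{L:stars}. Set $B_{j+1}=\beta^kA_i$ and $t_{j+1}=t_j\circ h$, with $k$ large enough for (b). By genericity, there is an approximable $p_{j+1}$ with $s_k\circ p_{j+1}=\pi_i$. This gives (c), and (a) follows from $p_j=f\circ s_k\circ p_{j+1}$.

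By (a) and (b), the set $\bigcap_jU_j(x)$ consists of one point, which we call $\varphi(x)$. The map $\varphi$ is the uniform limit of the maps $t_j\circ p_j$, so it is continuous. Further, $\varphi(x)=\varphi(y)$ holds exactly when $U_j(x)$ meets $U_j(y)$ for all $j$, that is, when $\{p_j(x),p_j(y)\}\in B_j$ for all $j$. By (c) and the approximability of $p_j$, this is equivalent to $xRy$.

Finally, selections are face-preserving, so $p_j$ maps $\mathbb A_E$ onto the vertex set of $(B_j)_E$. By (b), $t_j(p_j(\mathbb A_E))$ is a $1/j$-dense subset of $|E|$. Since $\mathbb A_E$ is compact, $\varphi(\mathbb A_E)=|E|$.
\end{proof}

\section{Models and first vertex maps}\label{S:models}

If $V(C)$ is linearly ordered and $y\in|C|$, let $\mu(y)$ be the first vertex of $\supp(y)$. We always order the vertices of a complex $\beta B$ by a linear extension of inclusion. Thus, for $x\in|\beta B|$, the face $\mu(x)\in B$ is the smallest member of the chain $\supp(x)$.

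\begin{definition}
A {\bf model} of a face-preserving simplicial map $f\colon B\to C$ is a face-preserving PL homeomorphism $h\colon|\beta B|\to|\beta C|$ such that
\begin{equation}\label{E:model}
\mu\circ h=\beta f\circ\mu.
\end{equation}
We denote by $\mathcal M$ the class of maps that have a model.
\end{definition}

Equation \eqref{E:model} says that $h$ matches dual cells in the sense of Cohen \cite{Co}. We will see in Proposition~\ref{P:cell} that, over the simplex, $\mathcal M$ is the class of hereditarily cellular maps. The main result of this section is the following.

\begin{theorem}\label{T:models}
\begin{enumerate}
\item[(i)] The class $\mathcal M$ contains all identities and elementary selections, and it is closed under composition and under $\beta$.
\item[(ii)] For every $f\colon B\to C$ in $\mathcal M$, there are $k$ and $g\colon\beta^kC\to B$ in $\mathcal M$ such that $f\circ g$ is a composition of elementary selections.
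\end{enumerate}
\end{theorem}

\subsection{Two ways of finding models}

For transversely cellular maps, the analogue of the first lemma is a theorem of Akin \cite{Ak}. For models it is a formality.

\begin{lemma}\label{L:cancel}
Let $g\in\mathcal M$, and let $f$ be a face-preserving simplicial map such that $f\circ g$ is defined. Then $f\in\mathcal M$ if and only if $f\circ g\in\mathcal M$.
\end{lemma}

\begin{proof}
If $h'$ is a model of $g$, then $\beta(f\circ g)\circ\mu=\beta f\circ\mu\circ h'$. So $h$ is a model of $f$ if and only if $h\circ h'$ is a model of $f\circ g$.
\end{proof}

\begin{lemma}\label{L:limit}
If $f\colon B\to C$ is simplicial and $|f|$ is a limit of subdivision maps $\lambda_j\colon|B|\to|C|$, then $f\in\mathcal M$.
\end{lemma}

\begin{proof}
For $y\in|C|$, let $\tp(y)$ be the set of vertices at which the coordinate of $y$ is largest. If $y$ is a convex combination of $y_0,\dots,y_m$ with positive coefficients, then
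\begin{equation}\label{E:top}
\tp(y_0)\subseteq\cdots\subseteq\tp(y_m)\quad\text{implies}\quad\tp(y)=\tp(y_0).
\end{equation}
In particular, $\tp\circ\, b=\mu$ for the barycentric map $b\colon|\beta C|\to|C|$.

Fix $\tau\in B$. For $a\in f(\tau)$, let $u_a$ be the barycenter of $\tau\cap f^{-1}(a)$. Then $\lambda_j(u_a)\to a$, so the square matrix $\big(\lambda_j(u_a)_{a'}\big)_{a,a'\in f(\tau)}$ tends to the identity. Hence, for large $j$, there are numbers $c_a$, which tend to $1$ as $j\to\infty$, such that all coordinates of $\sum_ac_a\lambda_j(u_a)$ indexed by $f(\tau)$ equal $1$. The other coordinates of this vector tend to $0$. Thus, for large $j$, the point $\hat\tau=\sum_ac_au_a/\sum_ac_a$ lies in the relative interior of $\tau$ and satisfies
\[
\tp(\lambda_j(\hat\tau))=f(\tau).
\]

Fix a $j$ that works for all $\tau$. Let $d\colon|\beta B|\to|B|$ be the derived map given by the points $\hat\tau$, and put $h=b^{-1}\circ\lambda_j\circ d$. This is a face-preserving PL homeomorphism. If $x\in|\beta B|$ has support $\tau_0\subsetneq\cdots\subsetneq\tau_m$, then \eqref{E:top}, applied to the points $\lambda_j(\hat\tau_i)$, gives
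\[
\mu(h(x))=\tp(\lambda_j(d(x)))=f(\tau_0)=f(\mu(x)).\qedhere
\]
\end{proof}

\subsection{Rounding a subdivision}

Let $V(C)$ be linearly ordered, and let $\lambda\colon|B|\to|C|$ be a subdivision map. Its {\bf first vertex map} $\mu_\lambda\colon B\to C$ is given on vertices by
\[
\mu_\lambda(v)=\mu(\lambda(v)).
\]
This is the classical choice of a simplicial approximation to $\lambda$. It is simplicial because, for any point $\hat\tau$ in the relative interior of $\tau\in B$,
\begin{equation}\label{E:supp}
\supp(\lambda(\hat\tau))=\bigcup_{v\in\tau}\supp(\lambda(v)).
\end{equation}

\begin{lemma}\label{L:first}
Let $\lambda$ be as above.
\begin{enumerate}
\item[(i)] The map $\mu_\lambda$ is in $\mathcal M$.
\item[(ii)] If $\lambda$ is an iterated derived map, then $\mu_\lambda$ is a composition of elementary selections.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Given positive weights $w=(w_a)$ on the vertices of a complex, let
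\[
T_w(y)=\frac{(w_ay_a)_a}{\sum_aw_ay_a}.
\]
This is a homeomorphism of the realization that preserves supports; its inverse is given by the weights $1/w_a$. Number the vertices of $C$ by $1,\dots,N$ in their order. For $\varepsilon>0$, put $w_a=\varepsilon^a$ for $a\in V(C)$, and $w'_v=1/\sum_aw_a\lambda(v)_a$ for $v\in V(B)$. Then
\[
(T_w\circ\lambda\circ T_{w'})(x)=\sum_vx_v\,T_w(\lambda(v))\quad\text{for }x\in|B|,
\]
since the two sides are proportional and both have coordinate sum $1$. The left side shows that this map is a face-preserving homeomorphism, and the right side shows that it is linear. So it is a subdivision map. As $\varepsilon\to0$, its value $T_w(\lambda(v))$ at a vertex $v$ tends to $\mu_\lambda(v)$. Now apply Lemma~\ref{L:limit}.

(ii) Let $\lambda$ be any subdivision map, and let $d\colon|\beta B|\to|B|$ be a derived map. By \eqref{E:supp}, each $\tau\in B$ has a vertex $s(\tau)$ with $\mu(\lambda(\hat\tau))=\mu_\lambda(s(\tau))$. Thus $\mu_{\lambda\circ d}=\mu_\lambda\circ s$ for an elementary selection $s$. Since $\mu_{\mathrm{id}}=\mathrm{id}$, the conclusion follows by induction.
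\end{proof}

The last lemma is classical; see \cite[Chapter~1, Lemma~4]{Ze}, and \cite{AI} for another use of it. We include a proof. The freedom to choose the points $\hat\tau$ away from the barycenters is essential here, and it does not affect the abstract complex $\beta^kC$.

\begin{lemma}\label{L:derived}
For every face-preserving PL homeomorphism $h\colon|C|\to|B|$, there is an iterated derived map $\delta\colon|\beta^kC|\to|C|$ such that $h\circ\delta$ is a subdivision map.
\end{lemma}

\begin{proof}
Say that an affine function $u$ on $\mathbb R^{V(C)}$ \emph{cuts} a geometric simplex if it takes both a positive and a negative value on it. Given a triangulation of $|C|$, form a derived subdivision in which $u(\hat\tau)=0$ whenever $u$ cuts $\tau$. Then $u$ cuts no new simplex. Indeed, consider a chain $\tau_0\subsetneq\cdots\subsetneq\tau_m$. The points $\hat\tau_i$ with $\tau_i$ uncut all lie in the largest uncut member of the chain, and $u$ vanishes at the other $\hat\tau_i$. Of course, $u$ cuts no simplex of any further subdivision either.

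Cover $|C|$ by finitely many geometric simplexes on which $h$ is affine, and describe each of them by finitely many affine inequalities $u\geq0$. Apply the step above to all these functions $u$ in turn. Let $\rho$ be a simplex of the final subdivision. Its barycenter lies in some simplex $P$ of the cover. A function $u$ that does not cut $\rho$ and is non-negative at its barycenter is non-negative on all of $\rho$. Hence $\rho\subseteq P$, and $h$ is affine on $\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:models}]
Identities clearly have models. Elementary selections have models by Lemmas~\ref{L:near} and \ref{L:limit}, and closure under composition is part of Lemma~\ref{L:cancel}.

Let $h$ be a model of $f\colon B\to C$. By Lemma~\ref{L:derived}, there is an iterated derived map $\delta\colon|\beta^kC|\to|\beta C|$ such that $\lambda=h^{-1}\circ\delta\colon|\beta^kC|\to|\beta B|$ is a subdivision map. Evaluating \eqref{E:model} at the points $\lambda(v)$, for $v\in V(\beta^kC)$, we get
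\begin{equation}\label{E:key}
\beta f\circ\mu_\lambda=\mu_\delta.
\end{equation}
Both $\mu_\lambda$ and $\mu_\delta$ are in $\mathcal M$ by Lemma~\ref{L:first}(i). So $\beta f\in\mathcal M$ by Lemma~\ref{L:cancel}, which completes the proof of (i).

By Lemma~\ref{L:lift}, choose elementary selections $s,s'$ with $f\circ s'=s\circ\beta f$. Then $g=s'\circ\mu_\lambda$ is in $\mathcal M$, and $f\circ g=s\circ\mu_\delta$ by \eqref{E:key}. This is a composition of elementary selections by Lemma~\ref{L:first}(ii), which proves (ii).
\end{proof}

\section{Computation of the domination closure}\label{S:closure}

\subsection{Definitions of the categories}

From now on, face structures are indexed by the faces of the $n$-simplex $\Delta$. Balls, spheres and manifolds are understood in the PL sense. This agrees with the stellar terminology of \cite{PS}, since by the theorem of Alexander and Newman two complexes are stellar equivalent exactly when they are PL homeomorphic \cite[Theorem~4.5]{Li}. We use that theorem only to translate the definitions.

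A {\bf stellar $n$-simplex} is a complex $B$ with a face structure in which each $B_X$ is a ball of dimension $\dim X$, and
\[
B_X\cap B_Y=B_{X\cap Y},\qquad\partial B_X=\bigcup_{Y\subsetneq X}B_Y,
\]
where $B_\emptyset=\emptyset$. If $B$ is a stellar $n$-simplex, then so is $\beta B$.

For a simplicial map $f\colon B\to C$ and $\sigma\in C$, the {\bf dual} $D(\sigma,f)$ is the subcomplex of $\beta B$ spanned by the vertices $\tau$ with $\sigma\subseteq f(\tau)$. Thus
\begin{equation}\label{E:dual}
|D(\sigma,f)|=\{x\in|\beta B|\colon\sigma\subseteq f(\mu(x))\}.
\end{equation}
Let $f$ be a face-preserving map between stellar $n$-simplexes, with restrictions $f_X\colon B_X\to C_X$. By the {\bf duals of $f$} we mean all complexes $D(\sigma,f_X)$ with $X\in\Delta$ and $\sigma\in C_X$. The map $f$ is {\bf hereditarily cellular} if all its duals are balls.

We treat two settings at once. The objects are either the complexes $\beta^k\Delta$ or all stellar $n$-simplexes. In either case, $\mathcal R$ consists of the face-preserving simplicial maps between objects. Its subclasses $\mathcal S$, $\mathcal C$ and $\mathcal H$ consist of the selections, the hereditarily cellular maps and the restricted near-homeomorphisms, and $[\mathcal S]$ is computed in $\mathcal R$. The first setting is that of Theorem~\ref{T:two}, and the second gives the starred categories of \cite{PS}. Theorem~\ref{T:two} follows from Theorems~\ref{T:lower}, \ref{T:upper} and \ref{T:compare}.

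\subsection{Results from the literature}\label{Su:lit}

We use the following textbook facts \cite[Chapters~1--3]{RS}. The link of a face in a triangulated manifold is a sphere or a ball, so the cone over it is a ball. A PL homeomorphism between the boundaries of two $m$-balls extends to a PL homeomorphism of the balls. The closure of the complement of an $m$-ball in an $m$-sphere is an $m$-ball (Newman's theorem). We also need the two theorems below, the second only in Section~\ref{Su:compare}.

\begin{theorem}[Cohen {\cite[Section~5]{Co}}]\label{T:Cohen}
Let $M$ be a triangulated $m$-manifold, let $f\colon M\to C$ be simplicial, and let $\sigma$ be a face in the image of $f$. Then $D(\sigma,f)$ is a manifold of dimension $m-\dim\sigma$, and
\[
\partial D(\sigma,f)=D(\sigma,f\res\partial M)\cup\bigcup_{\tau\supsetneq\sigma}D(\tau,f).
\]
\end{theorem}

\begin{theorem}\label{T:Poincare}
For $m\neq4$, every closed PL $m$-manifold homotopy equivalent to $S^m$ is a PL sphere.
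\end{theorem}

This is classical for $m\leq2$. It follows from the work of Perelman and Moise for $m=3$ \cite{MT,Mo}, and from that of Smale for $m\geq5$ \cite{Sm}. The statement for $m=4$ is the PL-Poincar\'e conjecture of Theorem~\ref{T:two}.

\subsection{The category $\mathcal C$---the lower bound}

\begin{theorem}\label{T:lower}
The class $\mathcal C$ is a category, and $\mathcal S\subseteq\mathcal C\subseteq[\mathcal S]$. Moreover, for every $f\in\mathcal C$ there is $g\in\mathcal C$ such that $f\circ g$ is a composition of elementary selections.
\end{theorem}

All that is missing is the identification of $\mathcal C$ with $\mathcal M\cap\mathcal R$. It comes from the usual cell by cell construction of a homeomorphism, as in \cite{Co}. Condition (b) is included for use in Section~\ref{Su:compare}.

\begin{proposition}\label{P:cell}
For $f\colon B\to C$ in $\mathcal R$, the following are equivalent:
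\begin{enumerate}
\item[(a)] $f$ is hereditarily cellular;
\item[(b)] for each $m$, every $m$-dimensional dual of $f$ whose boundary is an $(m-1)$-sphere (empty, if $m=0$) is a ball;
\item[(c)] $f$ has a model.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $P$ be the set of pairs $(\sigma,X)$ with $X\in\Delta$ and $\sigma\in C_X$. Order it by letting $(\tau,Y)\leq(\sigma,X)$ if $\tau\supseteq\sigma$ and $Y\subseteq X$. The {\bf type} of $x\in|\beta B|$ is the pair $(f(\mu(x)),X)\in P$, where $X$ is the least face with $x\in|\beta B_X|$. Define types in $|\beta C|$ in the same way, with $\mathrm{id}_C$ in place of $f$. Then a model of $f$ is the same thing as a type-preserving PL homeomorphism $|\beta B|\to|\beta C|$.

For $p=(\sigma,X)$, put $D_p=|D(\sigma,f_X)|$ and $D'_p=|D(\sigma,\mathrm{id}_{C_X})|$. By \eqref{E:dual}, each of these sets consists of the points of type $\leq p$. By Theorem~\ref{T:Cohen}, each is a manifold of dimension $\dim X-\dim\sigma$ whose boundary consists of the points of type $<p$. Moreover, $D'_p$ is a ball, since it is a cone over the barycentric subdivision of the link of $\sigma$ in $C_X$.

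A model carries $D_p$ onto $D'_p$, so (c) implies (a). Clearly (a) implies (b). Assume (b), and list $P$ so that smaller elements come first. Suppose we have a type-preserving PL homeomorphism $h$ between the unions of the sets $D_q$ and of the sets $D'_q$, for $q$ listed before $p$. These unions meet $D_p$ and $D'_p$ exactly in their boundaries, and $h(\partial D_p)=\partial D'_p$. So $\partial D_p$ is a sphere, and $D_p$ is a ball by (b). Extend $h\res\partial D_p$ to a PL homeomorphism $D_p\to D'_p$. All the new points, on both sides, have type $p$. When $P$ is exhausted, we have a model.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:lower}]
By Proposition~\ref{P:cell}, $\mathcal C=\mathcal M\cap\mathcal R$. The objects are closed under $\beta$. So Theorem~\ref{T:models}(i) shows that $\mathcal C$ is a category containing $\mathcal S$, and Theorem~\ref{T:models}(ii) supplies $g\in\mathcal C$. In particular, $\mathcal S$ dominates $\mathcal C$.
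\end{proof}

\subsection{The category $\mathcal H$---the upper bound}

\begin{theorem}\label{T:upper}
$[\mathcal S]\subseteq\mathcal H$.
\end{theorem}

As in \cite{PS}, we apply a face-preserving form of Brown's theorem \cite{Br} to two interleaved inverse sequences. However, the sequences need not be generic, so no \Fraisse{} theory is involved. We prove the required form of Brown's theorem by the Baire category method of Ancel \cite{An}.

\begin{lemma}\label{L:Brown}
Let $B_0\leftarrow B_1\leftarrow\cdots$ be a sequence of maps in $\mathcal H$. Let $Z=\varprojlim|B_i|$, with projections $q_i$, and let $Z_X=\varprojlim|(B_i)_X|$. Then $q_0$ is a limit of homeomorphisms $Z\to|B_0|$ that take each $Z_X$ onto $|(B_0)_X|$.
\end{lemma}

\begin{proof}
Fix a metric on $Z$. Let $\Phi$ be the uniform closure of the set of all maps $h\circ q_i$, where $i\geq0$ and $h\colon|B_i|\to|B_0|$ is a face-preserving homeomorphism. Then $\Phi$ is a complete metric space containing $q_0$, and each of its members takes $Z_X$ onto $|(B_0)_X|$.

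For $\varepsilon>0$, the maps in $\Phi$ all of whose fibers have diameter less than $\varepsilon$ form an open set, by compactness of $Z$. This set is also dense. Indeed, given $h\circ q_i$, choose $j>i$ so that the fibers of $q_j$ have diameter less than $\varepsilon$. Approximate the bonding map $|B_j|\to|B_i|$ by a face-preserving homeomorphism $h'$. Then $h\circ h'\circ q_j$ approximates $h\circ q_i$ and has the same fibers as $q_j$. By the Baire category theorem, the injective maps are dense in $\Phi$, and they are homeomorphisms of the required kind.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:upper}]
Let $g_0\in[\mathcal S]$. Choose $g_1,g_2,\ldots\in[\mathcal S]$ successively so that $g_i\circ g_{i+1}\in\mathcal S$, and write $g_i\colon B_{i+1}\to B_i$. Let $Z=\varprojlim(|B_i|,|g_i|)$, with projections $q_i$ and subspaces $Z_X$ as above. Then $Z$ is also the limit of the even terms and of the odd terms of this sequence. In both subsequences the bonding maps are selections, so they are in $\mathcal H$ by Lemma~\ref{L:near}.

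Lemma~\ref{L:Brown} gives face-preserving homeomorphisms $\phi_j\to q_0$ and $\psi_j\to q_1$. Both $\phi_j$ and $|g_0|\circ\psi_j$ tend to $q_0=|g_0|\circ q_1$. The uniform distance between these two maps equals that between $\phi_j\circ\psi_j^{-1}$ and $|g_0|$. Hence $\phi_j\circ\psi_j^{-1}\to|g_0|$, and $g_0\in\mathcal H$.
\end{proof}

\subsection{Comparison of the two bounds}\label{Su:compare}

\begin{theorem}\label{T:compare}
A map in $\mathcal H$ belongs to $\mathcal C$ if and only if all its $4$-dimensional duals are balls. We have $\mathcal C=\mathcal H$ if $n<4$, or if the PL-Poincar\'e conjecture holds in dimension $4$.
\end{theorem}

The Poincar\'e conjecture enters in the same way as in \cite{Co} and \cite{PS}. The next lemma replaces the appeal to the theory of cell-like maps made in \cite{PS}.

\begin{lemma}\label{L:contract}
All duals of a map $f\colon B\to C$ in $\mathcal H$ are contractible.
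\end{lemma}

\begin{proof}
Fix $X\in\Delta$ and $\sigma\in C_X$. Let $F$ be the subcomplex of $\beta B_X$ spanned by the vertices $\tau$ with $f(\tau)=\sigma$. The map $r(\tau)=\tau\cap f^{-1}(\sigma)$ preserves inclusion and retracts $D(\sigma,f_X)$ onto $F$. Since $r(\tau)\subseteq\tau$, and comparable order-preserving maps are homotopic \cite[1.3]{Qu}, $r$ is a homotopy equivalence. So it suffices to show that $|F|$ is contractible.

For $x\in|\beta B_X|$, let $c(x)$ be the sum of the coordinates of $x$ at the vertices of $F$. This is the $\sigma$-coordinate of $|\beta f|(x)$. The set $W=\{x\colon c(x)>0\}$ retracts onto $|F|$: delete the other coordinates and divide by $c(x)$. By Lemma~\ref{L:near}, $\beta f\in\mathcal H$. So there is a homeomorphism $h\colon|\beta B_X|\to|\beta C_X|$ with $|h(x)_\sigma-c(x)|<1/2$ for all $x$. The set $K=\{y\in|\beta C_X|\colon y_\sigma\geq1/2\}$ is star-shaped about the vertex $\sigma$, and
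\[
|F|\subseteq h^{-1}(K)\subseteq W.
\]
Thus $|F|$ is a retract of the contractible space $h^{-1}(K)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:compare}]
Let $f\in\mathcal H$. We examine condition (b) of Proposition~\ref{P:cell}. Let $D$ be an $m$-dimensional dual of $f$ whose boundary is an $(m-1)$-sphere. It is contractible by Lemma~\ref{L:contract}, so it is a point if $m=0$. If $m>0$, attach a cone over $\partial D$ to obtain a closed $m$-manifold $N$. As $D$ is contractible, $N$ is homotopy equivalent to $N/D\cong S^m$. If $m\neq4$, then $N$ is a sphere by Theorem~\ref{T:Poincare}, and $D$ is a ball by Newman's theorem.

Thus condition (b) can fail only for $m=4$, which proves the first assertion. If $n<4$, there are no $4$-dimensional duals. If the conjecture holds in dimension $4$, the argument above covers $m=4$ as well. In both cases $\mathcal H\subseteq\mathcal C$, and the reverse inclusion follows from Theorems~\ref{T:lower} and \ref{T:upper}.
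\end{proof}

\end{document}
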